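\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\kn}{\mathcal K^n}
\newcommand{\cn}{\mathcal C_n}
\newcommand{\gcf}{\mathrm{Cvx}_0(\R^n)}

\begin{document}
\title{Sharp Santal\'o-type Inequalities for the $\J$ and $\A$ Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every dimension and every $\alpha>0$ we find the maximum, the minimum and all the extremal functions of the ratio $\int e^{-\alpha\J\varphi}/\int e^{-\varphi}$ on geometric convex functions. The proof rests on a reduction which is valid for arbitrary weights. We also treat the product $\int e^{-\varphi}\int e^{-\A\varphi}$. Among even functions it has a unique maximizer up to linear maps, and its minimum is the least volume product of a convex body in the same dimension.
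\end{abstract}

\section{Introduction}
Let $\kn$ be the class of compact convex sets in $\R^n$ which have non-empty interior and contain the origin. Write $|K|$ for volume, $K^\circ$ for the polar set, and $\kappa_n=|B_2^n|$. By the Blaschke--Santal\'o inequality, a centrally symmetric body satisfies $|K||K^\circ|\le\kappa_n^2$, with equality exactly for ellipsoids (see \cite{MP}). In the other direction, put
\[
M_n=\inf_{K\in\kn}|K||K^\circ|,\qquad M_n^{\rm sym}=\inf_{K=-K\in\kn}|K||K^\circ| .
\]
Bourgain and Milman \cite{BM} found these numbers up to a factor $c^n$. Proofs of Mahler's conjectures have appeared in the recent preprints \cite{OA1,OA2}. They state that $M_n^{\rm sym}=4^n/n!$, attained exactly by linear images of Hanner polytopes, and that $M_n=(n+1)^{n+1}/(n!)^2$, attained exactly by centered simplices. None of our proofs depends on these preprints.

In the functional versions of these inequalities, volume is replaced by $\int e^{-\varphi}$ and polarity, most often, by the Legendre transform $\mathcal L$ (see \cite{AKM}). Let $\gcf$ be the class of lower semicontinuous convex functions $\varphi:\R^n\to[0,\infty]$ with $\varphi(0)=0$, and let $\cn$ consist of those for which $0<\int e^{-\varphi}<\infty$. Artstein-Avidan and Milman \cite{AM} studied two further involutions of $\gcf$, the polarity transform $\A$ and the transform $\J=\A\mathcal L=\mathcal L\A$:
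\begin{align*}
\A\varphi(y)&=\inf\{w>0:\ \langle x,y\rangle\le 1+w\varphi(x)\text{ for all }x\},\\
\J\varphi(x)&=\inf\{z>0:\ z\varphi(x/z)\le1\}.
\end{align*}
The first reverses order and the second preserves it. The associated functionals on $\cn$ are
\[
s^\A(\varphi)=\int e^{-\varphi}\int e^{-\A\varphi},\qquad
s^\J_\alpha(\varphi)=\frac{\int e^{-\alpha\J\varphi}}{\int e^{-\varphi}}\quad(\alpha>0).
\]
Put $\lambda_n(\alpha)=\sup s^\J_\alpha$. For $K\in\kn$ and $0<a<\infty$ let
\[
\psi_{K,a}=\max\{1_K^\infty,\,a\|\cdot\|_K\},\qquad \psi_{K,0}=1_K^\infty,\qquad \psi_{K,\infty}=\|\cdot\|_K .
\]
Here $\|\cdot\|_K$ is the gauge of $K$, and $1_K^\infty$ equals $0$ on $K$ and $\infty$ elsewhere.

Florentin and Segal \cite{FS} proved that every maximizer of $s_1^\J$ has the form $\psi_{K,a}$, with $na\to1$, and that $\lambda_n(1)/n!-1$ lies between $c/n$ and $C/n$ for large $n$. Gilboa, Segal and Slomka \cite{GSS} introduced the parameter $\alpha$. They showed that only gauges are maximizers when $\alpha\ge\rho_n(n+2)^2$, for a certain $\rho_n\in(0,\frac14)$. For $1<\alpha<\rho_n(n+2)^2$ they located a maximizer in a two-parameter family, and determined $\lambda_n(\alpha)$ up to a factor $Cn^{3/2}e^{2\alpha/n}$. Our first theorem solves the problem for all $n$ and $\alpha$. Let $\gamma(s,x)=\int_0^xt^{s-1}e^{-t}dt$ and
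\[
H(x)=x^{-n}e^x\gamma(n+1,x)=\sum_{k\ge1}\frac{x^k}{(n+1)\cdots(n+k)} .
\]

\begin{thm}\label{thm-J}
For every $n\ge1$ there is a number $\alpha_n>(n!)^{2/n}$ with the following properties.
\begin{enumerate}
\item For $0<\alpha\le\alpha_n$, the equation $H(a)H(\alpha/a)=1$ has exactly one root $a=a_n(\alpha)$ in $(0,\sqrt\alpha)$, and
\begin{equation}\label{eq-lambda}
\lambda_n(\alpha)=\alpha^{-n}e^{a}\,\gamma(n+1,\alpha/a).
\end{equation}
This quantity decreases strictly in $\alpha$, and $\alpha_n$ is the point where it reaches $1/n!$. For $\alpha<\alpha_n$ the maximizers are exactly the functions $\psi_{K,a_n(\alpha)}$, $K\in\kn$.
\item For $\alpha>\alpha_n$ we have $\lambda_n(\alpha)=1/n!$, and the maximizers are exactly the gauges $\|\cdot\|_K$, $K\in\kn$.
\item For $\alpha=\alpha_n$ and $n\ge2$, the maximizers are exactly the members of these two families. For $\alpha=\alpha_1$ and $n=1$, they are the functions with $|\{\varphi\le z\}|=c_1\min\{z,a_1(\alpha_1)\}+c_2z$ for some $c_1,c_2\ge0$.
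\end{enumerate}
The minimum of $s^\J_\alpha$ is $\alpha^{-n}/\lambda_n(\alpha)$, and the minimizers are the images of the maximizers under $\alpha\J$.
\end{thm}

For $\alpha=1$, formula \eqref{eq-lambda} and an equivalent form of the equation for $a$ appear in \cite{FS} as necessary conditions on a maximizer. We also prove stability, with the optimal exponent (Proposition \ref{prop-stab}). The second theorem describes the constants in high dimension.

\begin{thm}\label{thm-asymp}
As $n\to\infty$, each of the numbers $a_n(1)$ and $\lambda_n(1)/n!-1$ equals
\[
\frac1n-\frac{\sqrt{3\log n}}{n^{3/2}}+O\Big(\frac1{n^{3/2}\sqrt{\log n}}\Big).
\]
Moreover, $\alpha_n/n^2\to\xi(1-\xi)=0.1619\ldots$, where $\xi$ is the root of $\xi=e^{2\xi-2}$ in $(0,\frac12)$.
\end{thm}

The arguments of \cite{FS,GSS} count the sign changes of a particular density. We use instead a decomposition of the distribution of $\varphi$, which shows that the role of the functions $\psi_{K,a}$ does not depend on the exponential weight.

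\begin{thm}\label{thm-weights}
Let $F_1,F_2:[0,\infty]\to[0,\infty]$ be Borel functions which vanish at $\infty$. If
\[
\int F_1(\J\varphi)\le\int F_2(\varphi)
\]
holds for $\varphi=\psi_{B_2^n,a}$ and all $a\in[0,\infty]$, then it holds for all $\varphi\in\cn$. If it is strict for all $a\ne a_0$, then equality with finite sides forces $\varphi=\psi_{K,a_0}$ for some $K\in\kn$.
\end{thm}

We turn to $s^\A$. For even functions, Artstein-Avidan and Slomka \cite{AS} proved that
\[
c^n\kappa_n^2\le s^\A(\varphi)\le(n!\kappa_n)^2(1+C/n).
\]
Li \cite{Li} showed that extremizers exist. Finding them is listed as an open problem in \cite{FS,GSS}; see also \cite{Art}. The maximizer is described by the equation
\begin{equation}\label{eq-ode}
\frac{\tau''}{\tau'}=\frac{n(\tau-z\tau')}{1+z\tau}+\tau'-1,\qquad z>0 .
\end{equation}

\begin{thm}\label{thm-Amax}
For every $n\ge1$, exactly one decreasing $C^2$ diffeomorphism $\tau$ of $(0,\infty)$ solves \eqref{eq-ode}. Let $p$ be its fixed point, and define $\varphi_n\in\cn$ by
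\[
\{\varphi_n\le z\}=r_n(z)B_2^n,\qquad r_n(z)=\sqrt{1+p^2}\,\exp\int_p^z\frac{\tau(s)\,ds}{1+s\tau(s)} .
\]
Then $\A\varphi_n=\varphi_n$, and every even $\varphi\in\cn$ satisfies
\[
s^\A(\varphi)\le s^\A(\varphi_n)=(n!\kappa_n)^2\Big(1+\frac1n+O(n^{-2})\Big).
\]
Equality holds if and only if $\varphi=\varphi_n\circ T$ for some $T\in GL(n)$.
\end{thm}

We do not have a closed formula for $\tau$, and we do not treat the upper bound for centered functions which are not even. The lower bound needs no symmetry.

\begin{thm}\label{thm-Amin}
Every $\varphi\in\cn$ satisfies $s^\A(\varphi)\ge M_n$, and every even $\varphi\in\cn$ satisfies $s^\A(\varphi)\ge M_n^{\rm sym}$. For $n\ge2$, equality holds exactly for $\varphi=1_K^\infty$, where $K$ attains the corresponding infimum. For $n=1$, it holds exactly when $\varphi$ is linear or an indicator on each half-line, and the two half-lines contribute equally to $\int e^{-\varphi}$.
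\end{thm}

Combined with \cite{OA1,OA2}, this gives the explicit minima $4^n/n!$ in the even case and $(n+1)^{n+1}/(n!)^2$ in general.

\section{Preliminaries - a decomposition of level set volumes}
For $z>0$ let $L_z=L_z(\varphi)=\{\varphi\le z\}$ and $V_\varphi(z)=|L_z|$, so that $\int e^{-\varphi}=\int_0^\infty V_\varphi(z)e^{-z}dz$. Convexity gives
\begin{equation}\label{eq-nest}
\tfrac sz L_z\subseteq L_s\subseteq L_z\qquad(0<s\le z).
\end{equation}
Hence $\varphi\in\cn$ if and only if $L_1\in\kn$. From the definitions,
\begin{equation}\label{eq-levels}
L_z(\J\varphi)=zL_{1/z}(\varphi),\qquad L_w(\A\varphi)=\bigcap_{z>0}(1+zw)L_z(\varphi)^\circ .
\end{equation}
In particular $\J$ preserves $\cn$, and $L_1^\circ\subseteq L_1(\A\varphi)\subseteq2L_1^\circ$. Thus, for $\varphi\in\cn$, we have $\A\varphi\in\cn$ if the origin is interior to $L_1$, and $s^\A(\varphi)=\infty$ otherwise.

For $a\in[0,\infty]$ let $\psi_a=\psi_{K,a}$, where $K$ is the centered ball for which $|L_1(\psi_a)|=1$. Its volume function $v_a=V_{\psi_a}$ is
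\[
v_0=1,\qquad v_a(z)=\Big(\frac{\min\{z,a\}}{\min\{1,a\}}\Big)^n,\qquad v_\infty(z)=z^n .
\]
It is continuous in $a\in[0,\infty]$ and bounded by $(1+z)^n$. By \eqref{eq-levels}, $\J\psi_a=\psi_{1/a}$.

The next lemma says that $V_\varphi$ is a Kneser function. This notion and its integral representation come from the theory of parallel sets; see Stach\'o \cite{St}.

\begin{lem}\label{lem-mix}
For $\varphi\in\cn$ there is a unique finite measure $\sigma_\varphi$ on $[0,\infty]$ such that $V_\varphi=\int v_a\,d\sigma_\varphi(a)$. For every Borel function $F\ge0$ with $F(\infty)=0$,
\begin{equation}\label{eq-mix}
\int F(\varphi)=\int\Big(\int F(\psi_a)\Big)d\sigma_\varphi(a),\qquad
\int F(\J\varphi)=\int\Big(\int F(\J\psi_a)\Big)d\sigma_\varphi(a).
\end{equation}
The measure $\sigma_\varphi$ is concentrated at a point $a$ if and only if $\varphi=\psi_{K,a}$ for some $K\in\kn$.
\end{lem}
\begin{proof}
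By the Brunn--Minkowski inequality, $r=V_\varphi^{1/n}$ is concave, and it is positive and non-decreasing. The right derivative of $U(t)=V_\varphi(t^{1/n})$ at $t=z^n$ equals $(r(z)/z)^{n-1}r'(z)$. Both factors are non-negative and non-increasing. So $U$ is concave and non-decreasing, and has the unique representation
\[
U(t)=c_0+c_\infty t+\int_{(0,\infty)}\min\{t,s\}\,d\mu(s),
\]
with $c_0,c_\infty\ge0$ and $\mu=-U''\ge0$. Substituting $t=z^n$, $s=a^n$ and normalizing gives $\sigma_\varphi$, whose mass is $V_\varphi(1)$.

The function $V_\varphi$ is the distribution function of the image of Lebesgue measure on $\{\varphi<\infty\}$ under $\varphi$. This proves the first identity in \eqref{eq-mix}. The second follows in the same way, because $V_{\J\varphi}(z)=z^nV_\varphi(1/z)$ is linear in $V_\varphi$.

Nested convex bodies of equal volume coincide. Hence, if $V_\varphi=cv_a$, the left inclusion in \eqref{eq-nest} is an equality for $z\le a$, and the right one is an equality for $s\ge a$. This means that $\varphi=\psi_{K,a}$. The converse is clear.
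\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-weights}.}
For $\varphi=\psi_{K,a}$ both sides are proportional to $|K|$, so the inequality holds for every $\psi_a$. Integrate it against $\sigma_\varphi$ and use \eqref{eq-mix}. Equality with finite sides requires equality for $\sigma_\varphi$-almost every $a$, and the last assertion of Lemma \ref{lem-mix} applies. \qed

\section{Characterization of the extremizers of $s^\J_\alpha$}
Put $m(a)=\int e^{-\psi_a}$ and $G_\alpha(a)=s_\alpha^\J(\psi_a)$. Both functions are positive and continuous on $[0,\infty]$, and
\[
G_\alpha(0)=n!/\alpha^n,\qquad G_\alpha(\infty)=1/n! .
\]
By \eqref{eq-mix},
\begin{equation}\label{eq-avg}
s^\J_\alpha(\varphi)=\int G_\alpha\,d\pi_\varphi,\qquad\text{where}\quad d\pi_\varphi=\frac{m\,d\sigma_\varphi}{\int e^{-\varphi}}
\end{equation}
is a probability measure. So it remains to study a function of one variable.

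\begin{lem}\label{lem-G}
Let $\beta$ be defined by $H(\sqrt\beta)=1$. If $\alpha\ge\beta$, then $G_\alpha$ is strictly increasing. If $\alpha<\beta$, then $H(a)H(\alpha/a)=1$ has a unique root $a_*$ in $(0,\sqrt\alpha)$. In that case $G_\alpha$ increases strictly on $[0,a_*]$ and on $[\alpha/a_*,\infty]$, and decreases strictly in between. Moreover $G_\alpha''(a_*)<0$, and with $b_*=\alpha/a_*$,
\begin{equation}\label{eq-value}
G_\alpha(a_*)=\frac{e^{a_*-b_*}}{a_*^nH(a_*)}=\alpha^{-n}e^{a_*}\gamma(n+1,b_*).
\end{equation}
\end{lem}
\begin{proof}
For $0<a<\infty$ we have $\int e^{-\psi_{K,a}}=|K|N(a)$, where
\[
N(a)=n\int_0^1u^{n-1}e^{-au}du=e^{-a}(1+H(a)).
\]
Put $b=\alpha/a$. Since $\alpha\J\psi_{K,a}=\psi_{K/a,b}$, we get
\begin{equation}\label{eq-G}
G_\alpha(a)=\frac{N(b)}{a^nN(a)} .
\end{equation}
From $(x^nN(x))'=nx^{n-1}e^{-x}$ it follows that $xN'(x)/N(x)=-nH(x)/(1+H(x))$. Therefore
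\[
\frac{aG_\alpha'(a)}{G_\alpha(a)}=n\,\frac{H(a)H(b)-1}{(1+H(a))(1+H(b))}.
\]
Write $H(x)=\sum c_kx^k$ and $a=\sqrt\alpha\,e^t$. Then
\[
H(a)H(b)=\sum_{j,k\ge1}c_jc_k\,\alpha^{(j+k)/2}\cosh((j-k)t).
\]
This function of $t$ is even, has positive derivative for $t>0$, and tends to infinity. Its least value is $H(\sqrt\alpha)^2$. So $H(a)H(b)-1$ is positive for $t\neq0$ when $\alpha\ge\beta$, and has exactly two zeros, both simple, when $\alpha<\beta$. This gives the monotonicity and the sign of $G''_\alpha(a_*)$. Finally, at $a_*$ we have $(1+H(b))/(1+H(a))=H(b)=1/H(a)$, and \eqref{eq-G} becomes \eqref{eq-value}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-J}.}
For $\alpha<\beta$ let $a_n(\alpha)=a_*$ and $g(\alpha)=G_\alpha(a_n(\alpha))$. The root is simple, so $g$ is differentiable. Since $G_\alpha'(a_*)=0$ and $N'<0$, formula \eqref{eq-G} gives $g'<0$. We have $g(\alpha)>G_\alpha(0)=n!/\alpha^n$, so $g(0^+)=\infty$. As $\alpha\uparrow\beta$ we have $a_n(\alpha)\to\sqrt\beta$, and thus $g(\alpha)\to G_\beta(\sqrt\beta)<1/n!$. Hence there is a unique $\alpha_n<\beta$ with $g(\alpha_n)=1/n!$. The inequality $g(\alpha_n)>n!/\alpha_n^n$ shows that $\alpha_n>(n!)^{2/n}$.

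By Lemma \ref{lem-G}, the set where $G_\alpha$ attains its maximum is $\{a_n(\alpha)\}$ for $\alpha<\alpha_n$, is $\{a_n(\alpha),\infty\}$ for $\alpha=\alpha_n$, and is $\{\infty\}$ for $\alpha>\alpha_n$. By \eqref{eq-avg}, $\lambda_n(\alpha)=\max G_\alpha$, and $\varphi$ is a maximizer exactly when $\sigma_\varphi$ is concentrated on that set. Together with Lemma \ref{lem-mix}, this proves the first two parts and the case $n=1$ of the third.

Let $n\ge2$, and suppose that $\sigma_\varphi$ is concentrated on $\{a_n(\alpha),\infty\}$ and charges both points. Then for large $z$ we have $V_\varphi(z)^{1/n}=(c+c'z^n)^{1/n}$ with $c,c'>0$. This function is strictly convex, contrary to the Brunn--Minkowski inequality.

For the minimum, \eqref{eq-levels} gives $(\alpha\J)^2\varphi=\varphi(\alpha\,\cdot)$. So $\alpha\J$ is a bijection of $\cn$ and, as observed in \cite{GSS}, $s_\alpha^\J(\varphi)\,s^\J_\alpha(\alpha\J\varphi)=\alpha^{-n}$. \qed

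\begin{prop}\label{prop-stab}
Let $\alpha<\alpha_n$ and $a_*=a_n(\alpha)$. There is $C=C(n,\alpha)$ such that for every $\varphi\in\cn$, with $K=L_{a_*}(\varphi)$,
\[
\int\big|e^{-\varphi}-e^{-\psi_{K,a_*}}\big|\le C\Big(1-\frac{s^\J_\alpha(\varphi)}{\lambda_n(\alpha)}\Big)^{1/2}\int e^{-\varphi}.
\]
The exponent $1/2$ cannot be increased, even with another choice of $K$.
\end{prop}
\begin{proof}
By \eqref{eq-nest}, $\varphi\le\psi_{K,a_*}$. Hence the left hand side, divided by $\int e^{-\varphi}$, equals
\[
1-\frac{V_\varphi(a_*)N(a_*)}{\int e^{-\varphi}}=\int d(a)\,d\pi_\varphi(a),\qquad d(a)=1-\frac{v_a(a_*)N(a_*)}{m(a)} .
\]
The function $d$ is bounded, is Lipschitz near $a_*$, and vanishes there. The continuous function $G_\alpha$ attains its maximum on $[0,\infty]$ only at $a_*$, and $G''_\alpha(a_*)<0$. So $d^2\le C^2(1-G_\alpha/\lambda_n(\alpha))$ everywhere. Now apply the Cauchy--Schwarz inequality and \eqref{eq-avg}.

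For $\varphi=\psi_{a_*+\varepsilon}$ the deficit is $O(\varepsilon^2)$. For any $K$, the left hand side is at least $\inf_{t>0}\int|v_{a_*+\varepsilon}-tv_{a_*}|e^{-z}dz$. This is at least $c\varepsilon$, because $v_{a_*+\varepsilon}/v_{a_*}$ is constant on $(0,a_*)$ and on $(a_*+\varepsilon,\infty)$, with values in the ratio $(1+\varepsilon/a_*)^n$.
\end{proof}

\section{Asymptotics of the sharp constants}
We use two consequences of the series for $H$. The function $H(x)/x$ is increasing, and
\begin{equation}\label{eq-H}
\frac x{n+1}\le H(x)\le\frac x{n+1-x}\qquad(0<x<n+1).
\end{equation}
The lower bound holds for all $x>0$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm-asymp}.}
Let $n\ge2$, $a=a_n(1)<1$ and $b=1/a$. By \eqref{eq-H} and $H(a)H(b)=1$,
\[
nb\le H(b)\le(n+1)b .
\]
Since $H(n)/n\le1$, we have $b=n(1+\delta)$ with $\delta>0$. By the central limit theorem, $c\,n!\le\gamma(n+1,b)\le n!$. Stirling's formula, applied to $H(b)=b^{-n}e^b\gamma(n+1,b)$, now gives
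\[
n\big(\delta-\log(1+\delta)\big)=\tfrac32\log n+\log(1+\delta)+O(1).
\]
It follows that $\delta=O(\sqrt{\log n/n})$, and then that $n\delta^2=3\log n+O(1)$. As $a=1/(n(1+\delta))$, this is the expansion of $a_n(1)$. Next,
\[
\int_b^\infty t^ne^{-t}dt\le\frac{b^ne^{-b}}{1-n/b}=\frac{1+\delta}\delta\cdot\frac{\gamma(n+1,b)}{H(b)}=O\Big(\frac{n!}{n^2\delta}\Big).
\]
So \eqref{eq-lambda} gives $\lambda_n(1)/n!=1+a+O(n^{-2}\delta^{-1})$, as required.

For the threshold, write $a_n(\alpha_n)=nx_n$ and $\alpha_n=n^2x_ny_n$. Then $x_n<y_n$ and $x_ny_n>(n!)^{2/n}/n^2\ge e^{-2}$. The series shows that $H(nx)\to x/(1-x)$ locally uniformly on $[0,1)$. By \eqref{eq-H},
\[
1=H(nx_n)H(ny_n)\ge\frac1{2e^2}\cdot\frac{H(ny_n)}{y_n}.
\]
Since $H(ny)/y$ increases in $y$ and tends to $1/(1-y)$ for $y<1$, we get $\limsup y_n<1$. Thus every limit point $(x,y)$ of $(x_n,y_n)$ satisfies $0<x\le y<1$ and $xy=(1-x)(1-y)$, that is, $x+y=1$.

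The quantity \eqref{eq-value} equals $1/n!$ at $\alpha_n$. Taking $n$-th roots gives $x=e^{x-y-1}=e^{2x-2}$. The function $\log x+2-2x$ increases on $(0,\frac12]$ and changes sign there, so $x=\xi$. \qed

\section{Characterization of the maximizers of $s^\A$}
As in \cite{AS}, we apply the Blaschke--Santal\'o inequality to level sets. We then use monotone transport to obtain a problem about curves. Artstein-Avidan \cite{Art} used this reduction for the volume $\int(1+\varphi)^{-(n+1)}$, and solved the resulting problem by means of a scaling symmetry. That symmetry is absent here, and we prove uniqueness by a concavity argument.

Call a pair $(r,q)$ of positive continuous functions on $(0,\infty)$ \emph{admissible} if $r(z)q(w)\le1+zw$ for all $z,w$. Put
\[
I(r)=\int_0^\infty r(z)^ne^{-z}dz,\qquad r^*(w)=\inf_{z>0}\frac{1+zw}{r(z)},\qquad S_n=\sup I(r)I(q),
\]
where the supremum is over admissible pairs. The function $r^*$ is concave and non-decreasing. Replacing $q$ by $r^*$, and then $r$ by $r^{**}$, we may restrict the supremum to such functions. We may also normalize $r(1)=1$, and then $r(z),q(z)\le1+z$. By locally uniform compactness and dominated convergence, $S_n$ is finite and attained.

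For a decreasing $C^1$ diffeomorphism $\tau$ of $(0,\infty)$, define
\[
r_\tau(z)=\exp\int_1^z\frac{\tau(s)\,ds}{1+s\tau(s)},\qquad q_\tau(\tau(z))=\frac{1+z\tau(z)}{r_\tau(z)} .
\]
The logarithmic derivative of $z\mapsto r_\tau(z)/(1+zw)$ has the sign of $\tau(z)-w$. Hence $(r_\tau,q_\tau)$ is admissible, $q_\tau=r_\tau^*$ and $r_\tau=q_\tau^*$. Let $f_\tau(z)=r_\tau(z)^ne^{-z}$ and $g_\tau(w)=q_\tau(w)^ne^{-w}$. At $w=\tau(z)$ we have
\begin{equation}\label{eq-logder}
\frac{f_\tau'(z)}{f_\tau(z)}=\frac{nw}{1+zw}-1,\qquad \frac{g_\tau'(w)}{g_\tau(w)}=\frac{nz}{1+zw}-1 .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-length}
\ell(\tau):=\int_0^\infty\sqrt{(1+z\tau)^ne^{-z-\tau}|\tau'|}\,dz\le\sqrt{I(r_\tau)I(q_\tau)}\le\sqrt{S_n}.
\end{equation}
The first inequality is an equality exactly when, for some $c>0$,
\begin{equation}\label{eq-transport}
f_\tau=c\,(g_\tau\circ\tau)\,|\tau'| .
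\end{equation}
By \eqref{eq-logder}, this holds if and only if $\tau$ is $C^2$ and satisfies \eqref{eq-ode}. We call such a diffeomorphism a \emph{solution}.

\begin{lem}\label{lem-EL}
Every admissible pair with $I(r)I(q)=S_n$ has the form $(tr_\tau,q_\tau/t)$, where $t>0$ and $\tau$ is a solution. In particular, a solution exists.
\end{lem}
\begin{proof}
Rescale so that $I(r)=I(q)=\sqrt{S_n}$. Let $f=r^ne^{-z}$ and $g=q^ne^{-w}$, and define $\tau$ by $\int_0^zf=\int_{\tau(z)}^\infty g$. It is a decreasing $C^1$ diffeomorphism with $f=(g\circ\tau)|\tau'|$. Thus
\[
\sqrt{S_n}=\int\sqrt{f\,(g\circ\tau)\,|\tau'|}\le\ell(\tau)\le\sqrt{S_n}.
\]
Equality throughout gives \eqref{eq-transport} and $f\,(g\circ\tau)=f_\tau\,(g_\tau\circ\tau)$. Multiplying the last identity by $|\tau'|$ gives $f^2=f_\tau^2/c$. So $r=tr_\tau$ for some $t>0$, and then $q=q_\tau/t$.
\end{proof}

In the next two lemmas we write $Y=1+zw$ and $u=z+w$, so that $(1+z)(1+w)=Y+u$.

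\begin{lem}\label{lem-region}
Every solution satisfies $(1+z)(1+\tau(z))>3n$ for all $z>0$.
\end{lem}
\begin{proof}
The left hand side tends to infinity at both ends, so it has a minimum at some $z$. Put $w=\tau(z)$. At this point $(1+z)\tau'=-(1+w)$ and $2+(1+z)\tau''/\tau'\le0$. By \eqref{eq-ode}, the last inequality reads $n(u+2Y-2)\le uY$, or
\[
u(Y-n)\ge2n(Y-1).
\]
Since $Y>1$, it follows that $Y>n$ and $u\ge2n$.
\end{proof}

\begin{lem}\label{lem-concave}
In the coordinates $x=\log(1+z)$, $y=\log(1+w)$, the function
\[
\Theta(x,y)=n\log(1+zw)-z-w+x+y
\]
has negative definite Hessian on the convex set $\Omega=\{x,y>0,\ x+y>\log3n\}$.
\end{lem}
\begin{proof}
Differentiation gives
\[
\Theta_{xx}=-\frac{(1+z)(Y^2+nw(w-1))}{Y^2},\qquad \Theta_{xy}=\frac{n(1+z)(1+w)}{Y^2},
\]
and the symmetric formula for $\Theta_{yy}$. Using $zw=Y-1$ and $z^2+w^2=u^2-2Y+2$, we find
\[
\Theta_{xx}\Theta_{yy}-\Theta_{xy}^2=\frac{Y+u}{Y^3}\Big(Y(Y-n)^2+n\big[Y(u^2-u+2)-n(u+2)\big]\Big).
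\]
On $\Omega$ we have $3n<Y+u$. So the square bracket is positive provided that $3Y(u^2-u+2)\ge(Y+u)(u+2)$, that is,
\[
Y(3u^2-4u+4)-u(u+2)\ge0 .
\]
If $u\ge2$, we use $Y\ge1$ to bound the left hand side from below by $2(u-1)(u-2)\ge0$. If $u<2$, we use $Y\ge3-u$ to bound it from below by $3(2-u)(u^2-2u+2)>0$. Thus the determinant is positive on the connected set $\Omega$. Since $\Theta_{xx}<0$ where $w\ge1$, the lemma follows.
\end{proof}

\begin{lem}\label{lem-unique}
There is only one solution.
\end{lem}
\begin{proof}
Let $\tau$ be a solution, and let $f,g$ be $f_\tau,g_\tau$ normalized to have integral one. By \eqref{eq-transport}, the graph of $\tau$ is parametrized by
\[
t=\int_0^zf=\int_w^\infty g,\qquad0<t<1 .
\]
In the coordinates $(x,y)$ this curve lies in $\Omega$, by Lemma \ref{lem-region}. It satisfies $1/\dot x=(1+z)f(z)$ and $1/\dot y=-(1+w)g(w)$. Hence, by \eqref{eq-logder},
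\[
\frac d{dt}\frac1{\dot x}=\Theta_x,\qquad\frac d{dt}\frac1{\dot y}=\Theta_y .
\]
For two such curves $X_i=(x_i,y_i)$, put
\[
D=(x_1-x_2)\Big(\frac1{\dot x_1}-\frac1{\dot x_2}\Big)+(y_1-y_2)\Big(\frac1{\dot y_1}-\frac1{\dot y_2}\Big).
\]
Then
\[
\dot D=-\frac{(\dot x_1-\dot x_2)^2}{\dot x_1\dot x_2}-\frac{(\dot y_1-\dot y_2)^2}{\dot y_1\dot y_2}+\big\langle\nabla\Theta(X_1)-\nabla\Theta(X_2),X_1-X_2\big\rangle .
\]
By Lemma \ref{lem-concave}, $\dot D\le0$, with strict inequality wherever $X_1\ne X_2$.

As $t\to0$ we have $x_i\to0$ while $1/\dot x_i$ stays bounded, so the first term of $D$ tends to zero. Since $q_\tau$ is non-decreasing, $g(w)\le\int_w^\infty g=t$. Since $g(s)\le Ce^{-s/2}$, we also have $w=O(\log(1/t))$. So the second term of $D$ is $O(t\log^2t)$. Thus $D(0^+)=0$, and in the same way $D(1^-)=0$. Therefore $D\equiv0$ and $X_1\equiv X_2$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-Amax}.}
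By Lemmas \ref{lem-EL} and \ref{lem-unique} there is a unique solution $\tau$, and $(r_\tau,q_\tau)$ attains $S_n$. The pair $(q_\tau,r_\tau)$ attains it as well, so Lemma \ref{lem-EL} shows that $q_\tau=tr_\tau$ for some $t>0$. The function $\sqrt t\,r_\tau$ takes the value $\sqrt{1+p^2}$ at $p$, so it equals $r_n$. Hence $r_n^*=r_n$ and $I(r_n)^2=S_n$. As $r_n$ is concave and increasing, $\varphi_n\in\cn$. By \eqref{eq-levels}, $\A\varphi_n=\varphi_n$, and so $s^\A(\varphi_n)=\kappa_n^2S_n$.

Let $\varphi\in\cn$ be even, and put $r=(V_\varphi/\kappa_n)^{1/n}$ and $q=(V_{\A\varphi}/\kappa_n)^{1/n}$. By \eqref{eq-levels} and the Blaschke--Santal\'o inequality,
\begin{equation}\label{eq-BS}
|L_z||L_w(\A\varphi)|\le(1+zw)^n|L_z||L_z^\circ|\le(1+zw)^n\kappa_n^2 .
\end{equation}
So $(r,q)$ is admissible, and $s^\A(\varphi)=\kappa_n^2I(r)I(q)\le\kappa_n^2S_n$.

Suppose that equality holds. By Lemma \ref{lem-EL}, both inequalities in \eqref{eq-BS} are equalities when $w=\tau(z)$. Thus $L_z$ is an ellipsoid and $L_{\tau(z)}(\A\varphi)=(1+z\tau(z))L_z^\circ$. Using \eqref{eq-levels} again, we get
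\[
L_s\subseteq\frac{1+s\tau(z)}{1+z\tau(z)}\,L_z\qquad(s,z>0).
\]
Let $h(s)$ be the support function of $L_s$ in a fixed direction. It is positive and concave in $s$, and $h(s)/(1+s\tau(z))$ is largest at $s=z$. Hence $h'/h=\tau/(1+z\tau)$ almost everywhere, and $h=h(1)r_\tau$. So $L_z=r_\tau(z)L_1$ for all $z$, which means that $\varphi=\varphi_n\circ T$. The converse holds because $s^\A$ is $GL(n)$-invariant.

It remains to estimate $S_n$. Let $Z$ have density $z^ne^{-z}/n!$, and let $\tau_0$ be the decreasing map which preserves its law. Then $\E[Z\tau_0(Z)]\le\E Z^2=(n+1)(n+2)$. By \eqref{eq-length} and Jensen's inequality,
\[
\sqrt{S_n}\ge\ell(\tau_0)=n!\,\E\Big(1+\frac1{Z\tau_0(Z)}\Big)^{n/2}\ge n!\Big(1+\frac1{(n+1)(n+2)}\Big)^{n/2}.
\]
For the other direction put $B_k=\int_0^\infty(1+z^2)^{k/2}e^{-z}dz$. Since $r_n(z)^2\le1+z^2$, we have $\sqrt{S_n}\le B_n$. Minkowski's inequality gives $B_k\le(1+(k!)^{2/k})^{k/2}\le Ck!$ for $k\ge2$. By Taylor's formula, for $n\ge6$,
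\[
B_n\le n!+\frac n2(n-2)!+\frac{n^2}8B_{n-4}.
\]
Both bounds on $\sqrt{S_n}$ are $n!\,(1+\frac1{2n}+O(n^{-2}))$. \qed

\section{Characterization of the minimizers of $s^\A$}
We may assume that the origin is interior to $L_1(\varphi)$, since otherwise $s^\A(\varphi)=\infty$. Write $M=M_n^{\rm sym}$ if $\varphi$ is even, and $M=M_n$ otherwise.

\begin{lem}\label{lem-Kw}
For every $w>0$,
\[
V_{\A\varphi}(w)\int(1+w\varphi)^{-(n+1)}\ge M .
\]
\end{lem}
\begin{proof}
The set $K_w=\{x/(1+wz):\varphi(x)\le z<\infty\}$ is convex, being a perspective image of the epi-graph. By \eqref{eq-nest} it lies between $L_1/(1+w)$ and $\max\{1,1/w\}L_1$. It is symmetric if $\varphi$ is even, and $K_w^\circ=L_w(\A\varphi)$ by \eqref{eq-levels}. So it suffices to show that $|K_w|\le\int(1+w\varphi)^{-(n+1)}$.

By integration in polar coordinates, this integral is the volume of $\{R\ge1\}$, where
\[
R(x)=n\int_0^\infty t^{n-1}(1+w\varphi(tx))^{-(n+1)}dt
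\]
is homogeneous of degree $-n$. If $\varphi(x)\le z$, then $\varphi(tx)\le tz$ for $t\le1$, and so
\[
R(x)\ge n\int_0^1t^{n-1}(1+wzt)^{-(n+1)}dt=(1+wz)^{-n}.
\]
Thus $K_w\subseteq\{R\ge1\}$.
\end{proof}

Let $W$ be uniformly distributed on $[\frac14,\frac74]$, and put
\[
\Phi_\varphi(w)=\frac12\Big(V_\varphi(w)+\int(1+w\varphi)^{-(n+1)}\Big).
\]

\begin{lem}\label{lem-avg}
If $n\ge2$ and $\varphi\in\cn$, then $\E\,\Phi_\varphi(W)\le\int e^{-\varphi}$, with equality only if $\varphi=1_K^\infty$ for some $K$.
\end{lem}
\begin{proof}
Put $P(z)=e^z\,\mathbb P(W\ge z)$ and $Q_n(z)=e^z\,\E(1+Wz)^{-(n+1)}$. Then
\[
2\,\E\,\Phi_\varphi(W)-2\int e^{-\varphi}=\int k(\varphi),\qquad k(z)=e^{-z}\big(P(z)+Q_n(z)-2\big),
\]
where $k(0)=0$ and we set $k(\infty)=0$. By Lemma \ref{lem-mix} it suffices to show that $\int k(\psi_a)<0$ for $a\in(0,\infty]$. Equivalently, we must show that
\begin{equation}\label{eq-partial}
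\int_0^az^{n-1}k(z)\,dz<0\qquad(0<a\le\infty).
\end{equation}

First we check that $k<0$ on $(0,\frac74]$. The function $Q_n$ is an average of log-convex functions, so it is convex. Also
\[
Q_n(z)\le Q_2(z)=\frac{e^z(1+z)}{(1+z/4)^2(1+7z/4)^2},
\]
and $Q_2(\frac14)<0.689$, $Q_2(\frac12)<0.556$, $Q_2(\frac74)<0.465$. There are three ranges.
\begin{itemize}
\item On $[0,\frac14]$ we have $P=e^z$. So $P+Q_2$ is convex, equals $2$ at $0$, and is less than $1.285+0.689<2$ at $\frac14$.
\item On $[\frac14,\frac12]$ the function $P=\frac23e^z(\frac74-z)$ is concave, so it is at most $e^{1/4}(1+\frac13(z-\frac14))$. The sum of this bound and $Q_2$ is convex. It is less than $2$ at $\frac14$, and less than $1.392+0.556<2$ at $\frac12$.
\item On $[\frac12,\frac74]$ we have $P\le P(\frac34)<1.412$ and $Q_2<0.556$.
\end{itemize}

On $[\frac74,\infty)$ the function $e^zk=Q_n-2$ is convex and is negative at the left endpoint. Therefore $k$ changes sign only once on $(0,\infty)$, from negative to positive, and \eqref{eq-partial} reduces to the case $a=\infty$. In that case
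\[
n\int_0^\infty z^{n-1}k(z)\,dz=\E[W^n+W^{-n}]-2\,n! .
\]
The expectation equals $\frac{19}{16}+\frac{16}7<4$ for $n=2$, and $\frac{25}{16}+\frac{256}{49}<12$ for $n=3$. It grows by a factor of at most $4$ when $n$ increases by one, so it is less than $2\,n!$ for all $n\ge2$.
\end{proof}

For $n=1$ we use a theorem of Ball \cite{Ball}: if $F$ is an even log-concave function on $\R^2$ with finite positive integral, then $y\mapsto(\int_0^\infty F(ty)\,dt)^{-1}$ is a norm.

\begin{lem}\label{lem-one}
Let $n=1$, and let $r$ be positive, concave and non-decreasing on $(0,\infty)$. Then $I(r)I(r^*)\ge1$, with equality exactly when $r$ is constant or a multiple of $z$.
\end{lem}
\begin{proof}
Put $\nu(r)=1/I(r^*)$. This functional is monotone and homogeneous of degree one. For two functions $r_0,r_1$ as in the statement, let
\[
F(y_0,y_1)=\exp\Big(-\sup_{z>0}\frac{(r_0(z)|y_0|+r_1(z)|y_1|-1)_+}z\Big).
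\]
This is an even log-concave function with finite positive integral. The integrals $\int_0^\infty F(ty)\,dt$ for $y=(1,0),(0,1),(1,1)$ are $I(r_0^*)$, $I(r_1^*)$ and $I((r_0+r_1)^*)$. So $\nu$ is subadditive, by Ball's theorem.

For $r=1$, $r=z$ and $r=\min\{z,a\}$ we have $r^*=1$, $r^*=w$ and $r^*=w+1/a$. In each case $\nu(r)$ equals $\Lambda(r):=\int_0^\infty2r(z)(1+z)^{-3}dz$. Hence $\nu\le\Lambda$ on finite positive combinations of these functions. Any $r$ is a decreasing limit of minima of finitely many of its supporting lines, and these are such combinations. So $\nu(r)\le\Lambda(r)$ in general.

Now $\Lambda=I$ on $1$ and on $z$, while on $\min\{z,a\}$ we have $\Lambda=\frac a{1+a}<1-e^{-a}=I$. Representing $r$ as a mixture of these functions, as in Lemma \ref{lem-mix}, gives $\Lambda(r)\le I(r)$, with strict inequality unless $r$ is affine. Finally, if $r=b+cz$ with $b,c>0$, then $r^*=\min\{1/b,w/c\}$ and $I(r)I(r^*)=(1+b/c)(1-e^{-c/b})>1$.
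\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-Amin}.}
Let $n\ge2$. Apply Lemma \ref{lem-Kw} to $\varphi$ and to $\A\varphi$, and multiply the two inequalities. By the arithmetic-geometric mean inequality, $\Phi_\varphi(w)\Phi_{\A\varphi}(w)\ge M$ for every $w$. Lemma \ref{lem-avg} and the Cauchy--Schwarz inequality then give
\[
s^\A(\varphi)\ge\E\,\Phi_\varphi(W)\cdot\E\,\Phi_{\A\varphi}(W)\ge\Big(\E\sqrt{\Phi_\varphi(W)\Phi_{\A\varphi}(W)}\Big)^2\ge M .
\]
The first inequality is strict unless $\varphi=1_K^\infty$, and in that case $s^\A(\varphi)=|K||K^\circ|$.

Let $n=1$, so that $M=4$. Write $L_z(\varphi)=[-r_-(z),r_+(z)]$. Then $L_w(\A\varphi)=[-r_-^*(w),r_+^*(w)]$, and by Lemma \ref{lem-one},
\[
s^\A(\varphi)\ge\big(I(r_+)+I(r_-)\big)\Big(\frac1{I(r_+)}+\frac1{I(r_-)}\Big)\ge4 .
\]
Equality holds exactly when $I(r_+)=I(r_-)$ and each of $r_\pm$ is constant or a multiple of $z$. \qed

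\begin{thebibliography}{99}
\bibitem{Art} S. Artstein-Avidan, \emph{A sharp Santal\'o inequality in a slab with centrally symmetric sections}, arXiv:2609.38041.
\bibitem{AKM} S. Artstein-Avidan, B. Klartag, V. Milman, \emph{The Santal\'o point of a function, and a functional form of the Santal\'o inequality}, Mathematika 51 (2004), 33--48.
\bibitem{AM} S. Artstein-Avidan, V. Milman, \emph{Hidden structures in the class of convex functions and a new duality transform}, J. Eur. Math. Soc. 13 (2011), 975--1004.
\bibitem{AS} S. Artstein-Avidan, B. A. Slomka, \emph{A note on Santal\'o inequality for the polarity transform and its reverse}, Proc. Amer. Math. Soc. 143 (2015), 1693--1704.
\bibitem{Ball} K. Ball, \emph{Logarithmically concave functions and sections of convex sets in $\R^n$}, Studia Math. 88 (1988), 69--84.
\bibitem{BM} J. Bourgain, V. Milman, \emph{New volume ratio properties for convex symmetric bodies in $\R^n$}, Invent. Math. 88 (1987), 319--340.
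\bibitem{FS} D. I. Florentin, A. Segal, \emph{A Santal\'o-type inequality for the $\J$ transform}, arXiv:1910.10260.
\bibitem{GSS} S. Gilboa, A. Segal, B. A. Slomka, \emph{The scaled polarity transform and related inequalities}, arXiv:2502.11524.
\bibitem{Li} B. Li, \emph{The existence of extremizers of Blaschke--Santal\'o type inequalities}, arXiv:2002.02754.
\bibitem{MP} M. Meyer, A. Pajor, \emph{On the Blaschke--Santal\'o inequality}, Arch. Math. 55 (1990), 82--93.
\bibitem{OA1} OpenAI, \emph{The symmetric Mahler conjecture and its equality cases}, preprint (2026), github.com/openai/math.
\bibitem{OA2} OpenAI, \emph{The Mahler conjecture for general convex bodies}, preprint (2026), github.com/openai/math.
\bibitem{St} L. L. Stach\'o, \emph{On the volume function of parallel sets}, Acta Sci. Math. (Szeged) 38 (1976), 365--374.
\end{thebibliography}
\end{document}
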